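\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsfonts}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\ZZ{\mathcal{Z}}
\def\mm{\mathfrak{m}}
\def\ord{\operatorname{ord}}
\def\Cl{\operatorname{Cl}}

\def\proof{\noindent {\bf Proof. } }
\def\endproof{\hfill $\square$ \medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\bf Nodal threefolds, osculating hypersurfaces and the growth of the defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X:f=0$ be a nodal hypersurface of degree $d\geq 3$ in the complex projective space $\P^4$, i.e. all the singular points of $X$ are ordinary double points. We write $\Sigma$ for the set of these nodes and $\mu(X)$ for their number. The Picard group of $X$ is generated by the hyperplane class, but the group $\Cl(X)$ of Weil divisor classes can be larger. The difference is measured by the {\it defect}
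$$\delta(X)=\operatorname{rank}\Cl(X)-1,$$
an invariant which goes back to Clemens' work on double solids \cite{Cl}. It has a topological and an algebraic description, namely
\begin{equation}\label{three}
\delta(X)=b_4(X)-1=\dim H^1(\P^4,\mathcal I_\Sigma(2d-5)),
\end{equation}
see \cite{W}, \cite{D}, \cite{Cy}.

The appearance of a positive defect is well understood: it requires at least $(d-1)^2$ nodes, see \cite{Ch} and, for the extremal families, \cite{Kl}. The opposite problem, to find how large the defect can be for a given degree, is open in general. The maximum is $5$ for cubics and $15$ for quartics, see \cite{Ka}. For large $d$ there are classical examples with $\delta(X)\geq (d-1)^2$, recalled in Remark \ref{example} below.

The only general upper bounds known to us have order $d^3$. One gets such a bound by restricting divisors to a smooth hyperplane section $\bar X$. This is injective on $\Cl(X)\otimes\Q$ and gives
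\begin{equation}\label{lef}
\delta(X)\leq h^{1,1}(\bar X)-1=\frac{(d-1)(2d^2-4d+3)}{3}.
\end{equation}
This argument is limited in two ways.

(i) It does not see that the singularities are nodes. It applies just as well to the cone over $\bar X$, and to lower the exponent $3$ for cones is to lower it for the Picard numbers of all smooth surfaces in $\P^3$.

(ii) It treats one hypersurface at a time. For a plane curve the analogue of the defect is the number of components minus one, and the sum of these numbers over a pencil with irreducible general member is at most $d^2-1$, see \cite{L}, \cite{V} and the earlier papers \cite{R}, \cite{S}. For a pencil in $\P^4$ with smooth base locus, counting the nodes gives only the bound $5(d-1)^4$ for the total defect of the nodal members.

In this note we show that the order of growth in (\ref{lef}) is not the true one. We prove in Theorem \ref{single} that
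$$\delta(X)<10\,d^{14/5}$$
for every nodal hypersurface in $\P^4$. We prove in Theorem \ref{pencil} that even the total defect of a pencil as above is $O(d^{3-1/21})$. We do not determine the exact order of the maximal defect, which now lies between $d^2$ and $d^{14/5}$.

The method is to write $d\,\delta(X)$ as a sum of weights attached to the nodes, as one writes a dimension as the trace of a reproducing kernel. By the Hodge index theorem, the weight of a node is small as soon as some hypersurface of low degree has a high, but not too high, contact with $X$ at this node. A Wronskian then shows that excessive contact is rare. This last step follows the pattern of the Pl\"ucker formulas for inflection points, see for instance \cite{SV}, and it relies on the differentiation technique of \cite{P} and \cite{EKL}.

\section{Weights of nodes and osculating hypersurfaces}

Let $Y\to X$ be the blow-up of $\Sigma$ and let $H$ be the hyperplane class on $X$ or on $Y$. The threefold $Y$ is smooth. The exceptional divisor over $p\in\Sigma$ is a quadric $Q_p\simeq\P^1\times\P^1$, and $Q_p|_{Q_p}$ has bidegree $(-1,-1)$. In particular $Q_p^3=2$.

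If $g$ is a form which does not vanish identically on $X$, then $\ord_p g$ denotes its order of vanishing along $Q_p$. This is also the largest $r$ such that $g\in\mm_p^r$, where $\mm_p$ is the maximal ideal of $\OO_{X,p}$.

Let $S\subset X$ be a prime divisor, $S'\subset Y$ its strict transform and $(\alpha_p,\beta_p)$ the bidegree of $S'|_{Q_p}$. Then $\alpha_p,\beta_p\geq 0$ and $\alpha_p+\beta_p$ is the multiplicity of $S$ at $p$. We set
$$a_p(S)=\alpha_p-\beta_p,\qquad \widetilde S=S'+\sum_{p\in\Sigma}\frac{\alpha_p+\beta_p}{2}\,Q_p,$$
and extend both definitions by linearity. Thus $\widetilde D$ is the only lift of the divisor $D$ whose restriction to each $Q_p$ has a bidegree with sum zero. It follows that $a_p(D)$ and the class of $\widetilde D$ are well defined for $D\in\Cl(X)\otimes\R$. The bidegree of $\widetilde D|_{Q_p}$ is $(a_p(D)/2,-a_p(D)/2)$, hence
\begin{equation}\label{local}
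\widetilde D\cdot Q_p^2=0,\qquad \widetilde D^2\cdot Q_p=-\tfrac12\,a_p(D)^2.
\end{equation}
Let $V\subset \Cl(X)\otimes\R$ be the subspace given by $\widetilde D\cdot H^2=0$. It has dimension $\delta(X)$ and it carries the quadratic form
$$q(D)=-H\cdot\widetilde D^2 .$$

\begin{prop}\label{identity}
For any $D\in V$ one has
$$d\,q(D)=\sum_{p\in\Sigma}a_p(D)^2.$$
Moreover, the form $q$ is positive definite.
\end{prop}

\proof
Let $P$ be the blow-up of $\P^4$ at $\Sigma$, with exceptional divisors $E_p$, and let $i:Y\to P$ be the inclusion. The space $H^4(P,\R)$ is spanned by $H^2$ and the classes $E_p^2$. By (\ref{local}) and the definition of $V$, the class $i_*\widetilde D\in H^4(P,\R)$ is orthogonal to all of them, so it is zero by Poincar\'e duality. The class of $Y$ in $P$ is $dH-2\sum E_p$, and therefore
$$0=i^*i_*\widetilde D=\widetilde D\cdot\Big(dH-2\sum_{p}Q_p\Big).$$
Multiplying by $\widetilde D$ and using (\ref{local}) we get the formula.

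The integer $a_p(D)$ attached to a Weil divisor $D$ is its class in the local analytic class group $\Z$ of the node. So a divisor with all $a_p(D)=0$ is Cartier, and its class is a multiple of $H$ by the Grothendieck--Lefschetz theorem. The linear forms $a_p$ and the subspace $V$ are defined over $\Q$. Hence the $a_p$ have no common non-trivial zero in $V$, and $q$ is definite.
\endproof

\begin{defi}
Let $v_p\in V$ be the vector such that $a_p(D)=\langle v_p,D\rangle$ for all $D\in V$, where $\langle\, ,\rangle$ is the scalar product associated to $q$. The weight of the node $p$ is the number $\nu_p=q(v_p)$.
\end{defi}

If $(D_j)$ is an orthonormal basis of $V$, then $\nu_p=\sum_j a_p(D_j)^2$. Summing Proposition \ref{identity} over this basis gives the following.

\begin{cor}\label{trace}
One has $d\,\delta(X)=\sum_{p\in\Sigma}\nu_p$.
\end{cor}

We estimate the weights by restricting divisor classes to hypersurface sections of $X$. Such a section can be reducible and non-reduced, and the next lemma controls the classes of its components.

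\begin{lem}\label{components}
Let $g$ be an irreducible form of degree $k<d$. Let $\sum_{i=1}^n c_iS_i$ be its divisor on $X$, the $S_i$ being distinct prime divisors of degrees $e_i$. If $y_1,\dots,y_n$ are real numbers with $\sum c_ie_iy_i=0$, then
$$q\Big(\sum_i y_ic_iS_i\Big)\geq (d-k)\sum_i c_ie_iy_i^2.$$
\end{lem}

\proof
Cut with a general hyperplane $\P^3$. We get a smooth surface $\bar X:f=0$, an integral surface $\bar G:g=0$ and distinct integral curves $C_i=S_i\cap\P^3$. The left hand side of the inequality is $-(\sum y_ic_iC_i)^2$, computed on $\bar X$.

For $0\leq j\leq n$ let $I_j\subset\OO_{\P^3}$ be the ideal of the divisor $c_1C_1+\dots+c_jC_j$ of $\bar X$. Locally $I_j=(f,u_1\cdots u_j)$, where $u_i$ restricts on $\bar X$ to an equation of $c_iC_i$. Note that $I_0=\OO_{\P^3}$ and $I_n=(f,g)$. Let $\sigma:Z\to\P^3$ be the blow-up of the product $I_1\cdots I_n$. Define Cartier divisors $B_j$ on $Z$ by $I_j\OO_Z=\OO_Z(-B_j)$, and set $L_j=B_j-B_{j-1}$.

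The fibers of $\sigma$ have dimension at most one. Indeed, $Z$ is locally the closure of the graph of the rational map to $(\P^1)^n$ with components $(s_j:t_j)=(f:u_1\cdots u_j)$. For $i<j$ we have on $Z$ the relation
$$s_it_j=u_{i+1}\cdots u_j\,s_jt_i,$$
which is non-trivial over every point. So every projection of a fiber to $\P^1\times\P^1$ is contained in a curve.

Consider the effective Cartier divisors $X'=\sigma^*\bar X-B_n$ and $G'=\sigma^*\bar G-B_n$. Away from the finitely many points lying on two of the curves $C_i$, the map $\sigma$ is the blow-up of the complete intersection $(f,g)$. Over this open set $X'$ and $G'$ map isomorphically to $\bar X$ and $\bar G$. No divisor of $Z$ lies over a point, so $X'$ and $G'$ are prime divisors, birational to $\bar X$ and $\bar G$. The restriction of $L_j$ to $X'$ is the pull-back of $c_jC_j$.

A general plane meets $C_j$ in $e_j$ points. Near each of them $\sigma$ induces on the plane the blow-up of a complete intersection of length $c_j$, with exceptional divisor $L_j$, and the other $L_i$ are trivial there. Hence
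$$H\cdot L_j^2=-c_je_j,\qquad H\cdot L_i\cdot L_j=0\quad (i\neq j),\qquad H^2\cdot L_j=0.$$
Set $L=\sum y_jL_j$. Since $G'\sim kH-\sum L_j$, we get $H\cdot L\cdot G'=\sum c_je_jy_j=0$, while $H^2\cdot G'=k>0$. The Hodge index theorem on a resolution of $G'$ gives $L^2\cdot G'\leq 0$. Finally $X'\sim G'+(d-k)H$, so
$$\Big(\sum_j y_jc_jC_j\Big)^2=L^2\cdot X'\leq (d-k)\,H\cdot L^2=-(d-k)\sum_j c_je_jy_j^2 .$$
\endproof

\begin{thm}\label{weight}
Let $g$ be an irreducible form of degree $k<d$ and let $p$ be a node with $R=\ord_p g\geq 1$. Then
$$\nu_p\leq \frac{2k}{R}+\frac{2R}{d-k}.$$
If the surface $X\cap\{g=0\}$ is irreducible, the second term can be omitted.
\end{thm}

\proof
We keep the notation of Lemma \ref{components}. Let $V_g\subset V$ consist of the classes $\sum y_ic_iS_i$ with $\sum c_ie_iy_i=0$. Since $\sum c_iS_i\sim kH$, this subspace is spanned by the classes $S_i-(e_i/d)H$. It is zero when $n=1$. Write $v_p=v+w$ with $v$ orthogonal to $V_g$ and $w\in V_g$. Then
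$$\nu_p=q(v)+q(w),\qquad a_p(v)=q(v),\qquad a_p(w)=q(w).$$

We first bound $q(v)$. The class $H$ is trivial on the quadrics, so the orthogonality means that $\widetilde v\cdot H\cdot S_i'=0$ for all $i$. As $H^2\cdot S_i'=e_i>0$, the Hodge index theorem on a resolution of $S'_i$ gives $\widetilde v^{\,2}\cdot S'_i\leq 0$. On $Y$ we have
$$kH\sim\sum_i c_iS_i'+\sum_{p'\in\Sigma}(\ord_{p'}g)\,Q_{p'}.$$
Multiplying by $-\widetilde v^{\,2}$ and using (\ref{local}) we obtain
$$k\,q(v)\geq \frac R2\,a_p(v)^2=\frac R2\,q(v)^2,$$
that is $q(v)\leq 2k/R$.

To bound $q(w)$, let $m_i$ be the multiplicity of $S_i$ at $p$. Then $|a_p(S_i)|\leq m_i\leq e_i$. Restricting the above linear equivalence to $Q_p$ gives $\sum c_im_i=2R$. Write $w=\sum y_ic_iS_i$ with $\sum c_ie_iy_i=0$. By the Cauchy--Schwarz inequality and Lemma \ref{components},
$$q(w)^2=a_p(w)^2\leq\Big(\sum_i c_ie_iy_i^2\Big)\Big(\sum_i \frac{c_im_i^2}{e_i}\Big)\leq \frac{q(w)}{d-k}\cdot 2R .$$
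So $q(w)\leq 2R/(d-k)$.
\endproof

\begin{cor}\label{two}
Every node has weight at most $2$. In particular $\delta(X)\leq 2\mu(X)/d$.
\end{cor}

\proof
A general hyperplane through $p$ cuts $X$ along a surface which is smooth outside $p$, hence irreducible. Apply Theorem \ref{weight} with $k=R=1$, and then Corollary \ref{trace}.
\endproof

To do better we use forms of higher degree.

\begin{defi}
For $1\leq k<d$, the osculation order $R_p(k)$ is the maximum of $\ord_p g$ over all non-zero forms $g$ of degree $k$.
\end{defi}

\begin{cor}\label{osc}
For any node $p$ and any integer $k$ with $1\leq k\leq d/2$ one has
$$\nu_p\leq 4k^{-1/3}+\frac{4R_p(k)}{d}.$$
\end{cor}

\proof
Set $R=R_p(k)$. The forms of degree $k$ inject into $\OO_{X,p}/\mm_p^{R+1}$, and $\dim\mm_p^j/\mm_p^{j+1}=(j+1)^2$. Therefore
$$\frac{(k+2)^4}{24}\leq\binom{k+4}{4}\leq\frac{(R+1)(R+2)(2R+3)}{6}\leq\frac{(2R+3)^3}{24}.$$
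This gives $2R+3\geq (k+2)^{4/3}\geq k^{4/3}+3$, so $R/k\geq k^{1/3}/2$.

Take a form of degree $k$ and of order $R$ at $p$. Both the degree and the order are additive. So some irreducible factor $g$ of this form satisfies $\ord_p g\geq (k^{1/3}/2)\deg g$. We also have $\ord_p g\leq R$ and $\deg g\leq d/2$. It remains to apply Theorem \ref{weight} to $g$.
\endproof

\section{Bounds for the defect (case of one hypersurface)}

The order $R_p(k)$ can be much larger than $k^{4/3}$ at a given node. For instance $R_p(2)\geq d$ when the affine equation of $X$ at $p$ has only terms of degrees $2$ and $d$. In this section we bound the sum of these orders over all the nodes. We start with the corresponding order at a general point.

\begin{lem}\label{general}
Let $1\leq m\leq d-2$ and $s=\lceil m^{4/3}\rceil$. There is a smooth point of $X$ at which every non-zero form of degree $m$, restricted to $X$, vanishes to order at most $4s$.
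\end{lem}

\proof
Note first that $X$ is not covered by irreducible curves of degree $e<d-2$. Otherwise there would be a covering family of such curves. Let $C\subset Y$ be the strict transform of a general member and $\gamma$ its geometric genus. Since the family covers $Y$, we have $2\gamma-2\geq K_Y\cdot C$. Now $K_Y=(d-5)H+\sum Q_p$, so
$$e(e-3)\geq 2\gamma-2\geq (d-5)e,$$
a contradiction.

Assume that the lemma is false. Then the map taking a form of degree $m$ to its $4s$-jet on $X$ has a kernel at the generic point of $X$. So we can find a smooth affine open set $U\subset X$ with \'etale coordinates $x_1,x_2,x_3$, and a form $G(x,z)$ of degree $m$ in $z=(z_0,\dots,z_4)$ with coefficients in $\OO(U)$, with the following properties: $G(x,\cdot)\neq 0$ for all $x\in U$, and the restriction of $G$ to $U\times U$ vanishes to order $>4s$ along the diagonal $\Delta$.

For $0\leq j\leq 4$ let $\ZZ_j\subset U\times\P^4$ be the common zero set of the derivatives $\partial_x^\alpha G$ with $|\alpha|\leq js$. All these sets contain $\Delta$. Choose irreducible components $\YY_j$ of $\ZZ_j$ such that
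$$\Delta\subset\YY_4\subset\YY_3\subset\YY_2\subset\YY_1\subset\YY_0 .$$
Their dimensions lie between $3$ and $6$, so $\YY_j=\YY_{j+1}$ for some $j\leq 3$. Call this variety $\YY$ and let $B$ be the closure of its image in $\P^4$. Since $B$ is irreducible and contains $X$, either $B=X$ or $B=\P^4$.

For $|\alpha|\leq js$, the restriction of $\partial_x^\alpha G$ to $U\times B$ vanishes to order $>s$ along $\YY$. This is the differentiation argument of \cite{EKL}. At a general point $(x,b)$ of $\YY$ the projection $\YY\to B$ is a submersion. So the slice $U\times\{b\}$ is transversal to $\YY$ in $U\times B$, and the order along $\YY$ can be read on this slice. There all the derivatives of order $\leq s$ of $\partial_x^\alpha G$ vanish at $(x,b)$, because $\YY\subset\ZZ_{j+1}$.

If $B=\P^4$, then the non-zero form $G(x,\cdot)$ of degree $m$ has a point of multiplicity $>s\geq m$, which is absurd. So $B=X$.

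Fix a general $x\in U$. Let $Z\subset X$ be a component of the fiber of $\YY$ over $x$ which contains $x$, and let $c$ be its codimension in $\P^4$. As $x$ is general, $Z$ is a component of the common zero set of the forms $\partial_x^\alpha G(x,\cdot)$, $|\alpha|\leq js$. Hence it is also a component of the zero set of $c$ general linear combinations of them.

Let $\mm$ be the maximal ideal of the local ring of $\P^4$ along $Z$. Since $X$ is smooth at $x$, the equation $f$ is part of a regular system of parameters of this ring. Our forms lie in the ideal $(f)+\mm^{s+1}$, whose Samuel multiplicity is $(s+1)^{c-1}$. So the $c$ combinations intersect along $Z$ with at least this multiplicity, and B\'ezout's theorem in the form \cite{F}, Theorem 12.3 gives
$$(s+1)^{c-1}\deg Z\leq m^c .$$
For $c=4$ this contradicts the choice of $s$, and for $c=1$ it says that $d\leq m$, which is false. For $c=2,3$ it gives $\deg Z<m\leq d-2$. Then $Z$, or a hyperplane section of $Z$, contains a curve of degree $<d-2$ through the general point $x$. This was excluded at the beginning.
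\endproof

\begin{prop}\label{wronskian}
For any integer $k$ with $1\leq k\leq (d-2)/2$ one has
$$\sum_{p\in\Sigma}R_p(k)\leq 96\,k^{4/3}d^4 .$$
\end{prop}

\proof
We set
\begin{equation}\label{param}
m=2k,\qquad M=\binom{m+4}{4},\qquad r=4\lceil m^{4/3}\rceil,
\end{equation}
so that $m\leq r\leq 12k^{4/3}$. Let $f_0,\dots,f_4$ be the partial derivatives of $f$ and consider the vector fields
$$\xi_{ij}=f_i\,\partial/\partial z_j-f_j\,\partial/\partial z_i .$$
They induce derivations of degree $d-2$ of the homogeneous coordinate ring of $X$. They span the tangent space of the affine cone over $X$ at each of its smooth points. Their coefficients vanish on the lines over the nodes, hence they do not decrease any of the orders $\ord_p$.

Call a product of at most $r$ fields $\xi_{ij}$ a word, the empty product being allowed. Let $\hat x\neq0$ be a point of the cone over the point given by Lemma \ref{general}. For any non-zero form $g$ of degree $m$ there is a word $\theta$ with $(\theta g)(\hat x)\neq 0$. So the functionals $g\mapsto(\theta g)(\hat x)$ span the dual of the space of these forms. If $g_1,\dots,g_M$ is a basis of this space, we can therefore choose words $\theta_1,\dots,\theta_M$ such that the Wronskian
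$$W=\det(\theta_ig_j)$$
does not vanish at $\hat x$. It is a form of degree
$$\deg W\leq M(m+r(d-2))\leq Mr(d-1).$$

A change of basis multiplies $W$ by a non-zero constant. Given a node $p$, take a form of degree $k$ and of order $R_p(k)$ at $p$. Choose a basis containing its products with all the monomials of degree $k$. There are $\binom{k+4}{4}\geq M/16$ such products, and all the entries in the corresponding columns have order at least $R_p(k)$. Thus
\begin{equation}\label{ordW}
\ord_pW\geq \frac{M}{16}\,R_p(k)\qquad\text{for all }p\in\Sigma .
\end{equation}

The $f_i$ generate the ideal of $\Sigma$ in $X$, so they define on $Y$ a base point free linear system with class $N=(d-1)H-\sum Q_p$. The class $(\deg W)H-\sum(\ord_pW)Q_p$ is effective, so its product with $N^2$ is non-negative. This reads
$$2\sum_{p\in\Sigma}\ord_pW\leq d(d-1)^2\deg W\leq Mrd^4 .$$
Together with (\ref{ordW}) we get $\sum R_p(k)\leq 8rd^4\leq 96k^{4/3}d^4$.
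\endproof

\begin{thm}\label{single}
Let $X\subset\P^4$ be a nodal hypersurface of degree $d\geq 3$. Then the following hold.

(i) For any integer $k$ with $1\leq k\leq (d-2)/2$,
$$\delta(X)\leq \frac{4\mu(X)}{d\,k^{1/3}}+384\,k^{4/3}d^2 .$$

(ii) $\delta(X)<10\,d^{14/5}$.
\end{thm}

\proof
To get (i), sum Corollary \ref{osc} over the nodes and use Corollary \ref{trace} and Proposition \ref{wronskian}.

For (ii), note that the inequality $N^3\geq 0$ gives $2\mu(X)\leq d(d-1)^3$. If $d\leq 10^5$, then Corollary \ref{two} already gives $\delta(X)<d^3\leq 10d^{14/5}$. If $d>10^5$, take $k=\lceil d^{3/5}/64\rceil$. Then $d^{3/5}/64\leq k\leq d^{3/5}/60$, so the first term in (i) is less than $8d^{14/5}$ and the second one is less than $2d^{14/5}$.
\endproof

In view of (\ref{three}) this has the following consequence.

\begin{cor}
One has $b_4(X)<10d^{14/5}+1$, and the nodes of $X$ impose more than $\mu(X)-10d^{14/5}$ independent conditions on the forms of degree $2d-5$.
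\end{cor}

\begin{remark}\label{example}\rm
(i) The exponent in Theorem \ref{single} (ii) cannot be replaced by a number less than $2$. This is shown by a construction of the type used in \cite{H} and \cite{W}. Let $\ell_1,\dots,\ell_d$ be general affine linear functions of $(z_1,z_2)$, and let $\ell'_1,\dots,\ell'_d$ be general affine linear functions of $(z_3,z_4)$. The projective closure $X$ of the hypersurface
$$\ell_1\cdots\ell_d=\ell'_1\cdots\ell'_d$$
is nodal. Its nodes are the $\binom d2^2$ points given by $\ell_i=\ell_{i'}=\ell'_j=\ell'_{j'}=0$ with $i<i'$ and $j<j'$. It contains the planes $\Pi_{ij}:\ell_i=\ell'_j=0$, and at such a node $p$ we have
$$a_p\Big(\sum_{u,v} y_{uv}\Pi_{uv}\Big)=\pm(y_{ij}-y_{ij'}-y_{i'j}+y_{i'j'}).$$
These linear forms have rank $(d-1)^2$, so $\delta(X)\geq (d-1)^2$. We do not know whether $\delta(X)=O(d^2)$ holds for all nodal hypersurfaces.

(ii) Theorem \ref{single} (ii) concerns the order of growth. With our constant it is better than (\ref{lef}) only when $d$ exceeds roughly $15^5$.
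\end{remark}

\section{Bounds for the defect (case of a pencil)}

Consider now a pencil $(X_t)_{t\in\P^1}$ of hypersurfaces of degree $d\geq 4$ in $\P^4$ whose base scheme is a smooth surface. Its total space is a smooth fourfold
$$\XX\subset\P^4\times\P^1,$$
given by an equation $F(z,t)=0$ of bidegree $(d,1)$. The general member is smooth, and the other members have isolated singularities, lying outside the base locus. We denote by $\Lambda\subset\P^1$ the finite set of those $t$ for which $X_t$ is singular and nodal. No assumption is made on the remaining singular members.

Let $H$ and $\Phi$ be the classes of bidegrees $(1,0)$ and $(0,1)$. The partial derivatives $F_0,\dots,F_4$ of $F$ with respect to $z$ are sections of the ample class
$$A=(d-1)H+\Phi .$$
Their common zeros are the singular points of the members. Let $\Sigma$ denote from now on the set of all the nodes of the $X_t$ with $t\in\Lambda$. Then
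\begin{equation}\label{count}
|\Sigma|\leq A^5=5(d-1)^4,
\end{equation}
and Corollary \ref{two} gives at once
$$\sum_{t\in\Lambda}\delta(X_t)\leq \frac{10(d-1)^4}{d}.$$

To get below the exponent $3$ we cannot simply add up the estimates of Proposition \ref{wronskian}, since $\Lambda$ can be large. We use instead one Wronskian for the whole pencil. For $p\in\Sigma$, the symbols $\ord_p$, $\nu_p$ and $R_p(k)$ refer to the member $X_{t(p)}$ containing $p$.

\begin{prop}\label{wronskian2}
There is an absolute constant $C_1$ such that, for any integer $k$ with $1\leq k\leq (d-2)/2$,
$$\sum_{p\in\Sigma}R_p(k)\leq C_1k^{20/3}d^4 .$$
\end{prop}

\proof
Let $m$, $M$ and $r$ be as in (\ref{param}) and set $\kappa=Mr$. We form words in the vector fields $F_i\,\partial/\partial z_j-F_j\,\partial/\partial z_i$, which have bidegree $(d-2,1)$. A Wronskian of the forms of degree $m$ with respect to $M$ words of length at most $r$ has bidegree at most $(\kappa(d-1),\kappa)$. After multiplication by a bihomogeneous form of the complementary bidegree it becomes a section of $\kappa A$.

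Let $W$ be a general linear combination of all the sections obtained in this way. The proof of Proposition \ref{wronskian}, applied to each of the finitely many $X_t$ with $t\in\Lambda$, shows that $W$ does not vanish identically on any of them. It also shows that (\ref{ordW}) holds at all $p\in\Sigma$.

Next let $T\subset\XX$ be the surface cut out by two general linear combinations of $F_0,\dots,F_4$. At a point $p\in\Sigma$ the $F_i$ generate the maximal ideal of $\OO_{\XX,p}$. Hence $T$ is smooth at $p$, and the fiber of the projection $T\to\P^1$ has a double point there. By Bertini's theorem $T$ has only finitely many singular points. Being a complete intersection of ample divisors, it is therefore normal and irreducible. On $T$ we have
$$a:=A^2=(d-1)^4+4d(d-1)^3\leq 5d^4,\qquad K_T=(3d-7)H+\Phi .$$
Since the two combinations are general, $W$ has only finitely many zeros on $T\cap X_t$ for $t\in\Lambda$.

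Let $\sum n_j\Gamma_j$ be the part of the divisor of $W|_T$ formed by the components which dominate $\P^1$. The other components do not meet $\Sigma$. We have
\begin{equation}\label{deg}
\sum_jn_j\,A\cdot\Gamma_j\leq \kappa a .
\end{equation}
Denote by $i_p(\Gamma_j)$ the local intersection number at $p$ of $\Gamma_j$ with the fiber of $T\to\P^1$. This fiber lies in $X_{t(p)}$ and has multiplicity $2$ at $p$, so
\begin{equation}\label{ip}
2\ord_pW\leq\sum_jn_j\,i_p(\Gamma_j).
\end{equation}

Fix one of the curves $\Gamma=\Gamma_j$ and let $\gamma$ be its geometric genus. On the minimal resolution of $T$, the Hodge index theorem bounds the self-intersection of the strict transform of $\Gamma$ by $(A\cdot\Gamma)^2/a$. By (\ref{deg}) this is at most $\kappa\,A\cdot\Gamma$. The canonical class of the minimal resolution is the pull-back of $K_T$ minus an effective exceptional divisor. So the adjunction formula gives
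$$2\gamma-2\leq \kappa\,A\cdot\Gamma+K_T\cdot\Gamma .$$
The number $i_p(\Gamma)$ is the sum of the ramification indices over $\P^1$ of the branches of $\Gamma$ at $p$. The total number of branches at points of $\Sigma$ is at most $A\cdot\Gamma$, because all the $F_i$ vanish on $\Sigma$ and one of them is not identically zero on $\Gamma$. The Hurwitz formula and the equality $K_T+2\Phi=3A-4H$ now give
$$\sum_{p\in\Sigma}i_p(\Gamma)\leq A\cdot\Gamma+(2\gamma-2+2\,\Phi\cdot\Gamma)\leq(\kappa+4)\,A\cdot\Gamma .$$
Combining this with (\ref{ordW}), (\ref{ip}) and (\ref{deg}) we find
$$\frac M8\sum_{p\in\Sigma}R_p(k)\leq\kappa(\kappa+4)a .$$
Hence $\sum R_p(k)\leq 40\,r(Mr+4)\,d^4$. Since $r\leq 12k^{4/3}$ and $M\leq 15k^4$, the claim follows.
\endproof

\begin{thm}\label{pencil}
There is an absolute constant $C$ such that, for any pencil of hypersurfaces of degree $d\geq4$ in $\P^4$ with smooth base scheme, the defects of the nodal members satisfy
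$$\sum_{t\in\Lambda}\delta(X_t)\leq C\,d^{3-1/21}.$$
\end{thm}

\proof
Take $k=\lfloor d^{1/7}\rfloor$. By Corollaries \ref{trace} and \ref{osc}, the inequality (\ref{count}) and Proposition \ref{wronskian2},
$$d\sum_{t\in\Lambda}\delta(X_t)=\sum_{p\in\Sigma}\nu_p\leq 20\,k^{-1/3}d^4+4C_1k^{20/3}d^3 .$$
Both terms on the right are $O(d^{4-1/21})$.
\endproof

The hypersurface in Remark \ref{example} (i) and a general hypersurface of degree $d$ span a pencil with smooth base scheme. So the exponent in Theorem \ref{pencil} cannot be less than $2$ either. Its optimal value remains to be found.

\end{document}
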